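\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathbb P}
\newcommand{\cE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{The Limiting Proportion of Unique Subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph $G$ is a unique subhypergraph of $H$ if it has exactly one copy in $H$. Let $f_k(n)$ be the largest number of non-isomorphic unique subhypergraphs of an $n$-vertex $k$-graph, divided by $2^{\binom nk}/n!$. Answering a question of Erd\H{o}s, Brada\v{c} and Christoph proved that $f_2(n)\to0$. Shu, Wu and Xue then showed that $\liminf_{n\to\infty}f_k(n)\ge2/9$ for fixed $k\ge3$, and suggested that the right constant might be $1/e$.

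We prove that $\lim_{n\to\infty}f_k(n)=1/e$ for every $k\ge3$, and that the convergence is uniform over $3\le k\le n-3$. We also show that $f_2(n)=\Theta(1/\log n)$, with upper and lower bounds that differ by a factor of $2+o(1)$. The best previous lower bound for graphs was exponentially small.
\end{abstract}

\section{Introduction}

A large host graph can easily contain many different subgraphs. It is harder to arrange that many of them occur only once, because adding edges to the host creates second copies as well as first ones. This paper determines how well the two requirements can be balanced.

For $k$-uniform hypergraphs ($k$-graphs) $G$ and $H$, write $G\subseteq^*H$ if exactly one subhypergraph of $H$ is isomorphic to $G$. If $H$ has $n$ vertices, let $f_k(H)$ be the number of isomorphism classes of such $G$, divided by $2^{\binom nk}/n!$. This divisor is asymptotically the number of unlabelled $k$-graphs on $n$ vertices. Let $f_k(n)$ be the largest value of $f_k(H)$ over $n$-vertex hosts.

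For graphs, Entringer and Erd\H{o}s~\cite{EE} obtained $f_2(n)\ge e^{-cn^{3/2}}$. The exponent was reduced to $cn\log n$ by Harary and Schwenk~\cite{HS} and to $cn$ by Brouwer~\cite{Bro}. Erd\H{o}s~\cite{Erd} asked whether $f_2(n)$ is bounded away from zero. Brada\v{c} and Christoph~\cite{BC} proved that $f_2(n)\to0$, and remarked that their method should give the rate $O(\log\log\log n/\log\log n)$. Recently, Shu, Wu and Xue found that hypergraphs behave differently.

\begin{theorem}[Shu, Wu and Xue \cite{SWX}]\label{thm:SWX}
If $k\ge3$ is fixed, then $\liminf_{n\to\infty}f_k(n)\ge2/9$.
\end{theorem}

On the basis of a Poisson heuristic they suggested that the optimal constant may be $1/e$, and they left open whether the limiting behaviour depends on $k$. Our main result settles both points, and allows $k$ to grow with $n$.

\begin{theorem}\label{thm:main}
For every integer $k\ge3$,
\[
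\lim_{n\to\infty}f_k(n)=\frac1e .
\]
Moreover, $f_k(n)=1/e+o(1)$ uniformly over all $k$ with $3\le k\le n-3$.
\end{theorem}

In the two adjacent cases we find the order of magnitude.

\begin{theorem}\label{thm:graphs}
We have
\[
\frac{1-o(1)}{2\sqrt\pi\,\log_2n}\le f_2(n)\le\frac{1+o(1)}{\sqrt\pi\,\log_2n},
\]
and the same bounds hold for $f_{n-2}(n)$.
\end{theorem}

As in \cite{SWX}, our hosts are complements of sparse patterns, and we count embeddings of the pattern into a random $k$-graph. A Poisson approximation alone would not give the lower bound in Theorem~\ref{thm:main}. The mean number of embeddings of an $m$-edge pattern is $\lambda=n!2^{-m}$, so it can be adjusted only by factors of two, and this guarantees only $\lambda e^{-\lambda}\ge(\log2)/2=0.346\ldots$. We add to the pattern a gadget of bounded size, which moves a prescribed part of the mean into rare, large clusters of embeddings. For the upper bound, sprinkling reduces the problem to an inequality of Fox, Kwan and Sauermann~\cite{FKS}.

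For graphs, the typical fluctuation in the number of random edges changes the logarithm of the conditional mean by $\Theta(\log n)$. This is the source of the order $1/\log n$. Anti-concentration of the number of edges along the random graph process was already used in \cite{BC}. We sharpen that step to an identity, and combine it with an entropy bound on the size of the pattern.

\paragraph{Paper organization.}
Section~2 restates the problem in terms of random labelled $k$-graphs. Sections~3 and~4 prove Theorems~\ref{thm:main} and~\ref{thm:graphs}. Both lower bounds use one overlap estimate, which is stated in Section~3 and proved in Section~5. Section~6 records what remains open.

\paragraph{Notation, terminology and preliminaries.}
Asymptotic notation refers to $n\to\infty$ and is uniform in $k$. Logarithms without a subscript are natural, and $(n)_r=n(n-1)\cdots(n-r+1)$. Put $\cT_n=\binom{[n]}k$ and $N=\binom nk$. We regard $k$-graphs on $[n]$ as subsets of $\cT_n$, and write $\tau F$ for the image of $F$ under $\tau\in S_n$. The binomial random $k$-graph is denoted by $\cG^{(k)}(n,p)$. For $F,R\subseteq\cT_n$, define
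\[
X_F(R)=|\{\pi\in S_n:\pi F\subseteq R\}|,
\qquad
u(F)=\cP_{R\sim\cG^{(k)}(n,1/2)}[X_F(R)=1].
\]

We use two standard inequalities. Harris's inequality~\cite{Har} states that, under a product measure, the probability of an intersection of decreasing events is at least the product of their probabilities. Next, let $r$ count the marked elements in a uniformly random $m$-subset of a set in which a proportion $q$ of the elements is marked. Then
\begin{equation}\label{eq:hyp}
\cE[\gamma^r]\le(1-q+q\gamma)^m\qquad(0<\gamma\le1);
\end{equation}
see \cite{Hoe} or \cite[Section~4]{SWX}.

\section{Reduction to Random Labelled $k$-Graphs}

The following reduction appears in \cite{BC} for graphs and in \cite{SWX} for fixed $k\ge3$, with error term $o(1)$. We need a version that is quantitative and uniform in $k$.

\begin{lemma}\label{lem:reduction}
For $2\le k\le n-2$,
\[
f_k(n)=\max_{F\subseteq\cT_n}u(F)+O(n^22^{-n/2}).
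\]
The maximum is unchanged when $k$ is replaced by $n-k$.
\end{lemma}

\begin{proof}
The map $e\mapsto[n]\setminus e$ commutes with $S_n$, which gives the last assertion.

We first discard the $k$-graphs with a non-trivial automorphism. Suppose that $\tau$ moves $s\ge2$ vertices and $D$ of the $k$-sets. Then $\tau$ preserves at most $2^{N-D/2}$ labelled $k$-graphs. In estimating $D$ we may assume $k\le n/2$. For each moved vertex $x$, every $k$-set that contains $x$ but not $\tau(x)$ is moved. Hence $D\ge\frac sk\binom{n-2}{k-1}\ge s(n-2)/2$ for large $n$. An isomorphism class with a non-trivial automorphism gives at least $n!/2$ pairs $(G,\tau)$ with $\tau\ne\id$ and $\tau G=G$. So the number of these classes is at most
\[
\frac{2\cdot2^N}{n!}\sum_{s\ge2}n^s2^{-s(n-2)/4}=O(n^22^{-n/2})\frac{2^N}{n!}.
\]

We can also discard the $k$-graphs with fewer than $n$ vertices. For $k\ge3$ there are at most $n2^{\binom{n-1}k}\le n2^{N-\binom{n-1}2}$ of them. For $k=2$, the estimate just proved, applied with $n-1$ vertices, shows that there are $O\bigl(n2^{\binom{n-1}2}/(n-1)!\bigr)$ up to isomorphism. Both quantities are $O(n^22^{-n})2^N/n!$.

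An $n$-vertex $k$-graph $G$ has exactly one embedding into $H$ if and only if $G\subseteq^*H$ and $G$ has no non-trivial automorphism. Such a $G$ has $n!$ labellings. Up to the stated error, $f_k(H)$ is therefore the probability that $G\sim\cG^{(k)}(n,1/2)$ has exactly one embedding into $H$. Put $F=\cT_n\setminus H$ and $R=\cT_n\setminus G$. Then $\pi G\subseteq H$ is equivalent to $\pi^{-1}F\subseteq R$, so this probability is $u(F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin by stating the overlap estimate. It extends the one in \cite[Section~3]{SWX} by leaving a few vertices free and by allowing both $k=2$ and unbounded $k$. Given $V\subseteq[n]$, call $\tau\in S_n$ \emph{near} if it fixes at least half of the vertices of $V$ but not all of them. Call it \emph{far} if it fixes fewer than half.

\begin{proposition}\label{prop:overlap}
Fix an integer $w\ge0$. Let $2\le k\le n/2$, let $V\subseteq[n]$ have size $n-w$, and let $m=(1+o(1))\log_2n!$ be an integer. Put $\mu=m^2/\binom{n-w}k$ and $z=2+n^{-1/2}$. Then there is an $m$-edge $k$-graph $F\subseteq\binom Vk$ such that
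\[
\text{\rm(a)}\quad\sum_{\tau\text{ near}}2^{-|\tau F\setminus F|}=O(n^{-1/25}),
\qquad
\text{\rm(b)}\quad\frac1{n!}\sum_{\tau\text{ far}}z^{|F\cap\tau F|}\le(1+o(1))e^\mu .
\]
\end{proposition}

The upper bound in Theorem~\ref{thm:main} uses a special case of the Poisson-type inequality of Fox, Kwan and Sauermann~\cite{FKS} for polynomials with non-negative coefficients. We include its short proof.

\begin{lemma}\label{lem:FKS}
Let $A_1,\ldots,A_\ell$ be non-empty subsets of a finite set $E$, with repetitions allowed. Let $Z\subseteq E$ contain each element independently with probability $\eps\in(0,1)$. Then the probability that $A_i\subseteq Z$ for exactly one index $i$ is at most $1/(e(1-\eps))$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Suppose that some singleton $\{x\}$ is not on the list, and condition on whether $x\in Z$. If $x\in Z$, remove $x$ from every set. If $x\notin Z$, discard the sets containing $x$. Either way we obtain a list of non-empty subsets of $E\setminus\{x\}$, and induction applies.

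If instead every singleton is on the list, then the event forces $|Z|=1$. Its probability is at most $|E|\eps(1-\eps)^{|E|-1}\le1/(e(1-\eps))$.
\end{proof}

For the lower bound we need the gadget. A \emph{coloured graph} with vertex set $W$ and colour set $C$ is a subset $\Gamma$ of $\mathcal Q=\binom W2\times C$. Permutations of $W$ act on the first coordinate. Write $w=|W|$, and let $Y_\Gamma$ be the number of permutations $\sigma$ of $W$ with $\sigma\Gamma\subseteq Z$, where $Z$ is a uniformly random subset of $\mathcal Q$.

\begin{lemma}\label{lem:gadget}
Let $j,t$ be positive integers and put $\eps=2^{-j}$. There is a finite coloured graph $\Gamma$ such that
\[
\cP[Y_\Gamma=1]\ge(1-\eps)^{t+1}\,w!\,2^{-|\Gamma|}
\quad\text{and}\quad
\cP[Y_\Gamma\ge1]\le(1+\eps)(1-\eps)^t\,w!\,2^{-|\Gamma|}.
\]
\end{lemma}

\begin{proof}
Put $\theta=(1-\eps)^t$. Choose an integer $K\ge2$ with $1/K\le\eps\theta$, and let
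\[
W=\{v_{i,x}:i\in[t],\ x\in\mathbb Z_{3K}\}.
\]
Then choose an integer $h>j$ with $w!\,2^{j-h}\le\eps\theta$. Let $C$ be the union of disjoint palettes $C_{i,y}$ of size $h$, where $i\in[t]$ and $y\in\mathbb Z_3$. Let $\Gamma^+$ be the union of the \emph{bundles}
\[
\bigl\{\{v_{i,x},v_{i,x+1}\}\bigr\}\times C_{i,\,x\bmod3}.
\]
Thus $\Gamma^+$ consists of $t$ cycles. The palettes at a vertex determine $i$ and $x\bmod3$, and the palette $C_{i,\,x\bmod3}$ leads from $v_{i,x}$ only to $v_{i,x+1}$. So the automorphism group $A$ of $\Gamma^+$ consists of the $K^t$ permutations that rotate each cycle by a multiple of $3$.

For each $i$, choose a set $J_i$ of $j$ elements of the bundle on $\{v_{i,0},v_{i,1}\}$. Define
\[
\Gamma=\Gamma^+\setminus(J_1\cup\cdots\cup J_t).
\]

Condition on $\Gamma\subseteq Z$, and let $S$ be the number of indices $i$ with $J_i\subseteq Z$. Then $S=0$ with probability $\theta$. A permutation $\sigma\in A$ satisfies $\sigma\Gamma\subseteq Z$ precisely when $J_i\subseteq Z$ for every cycle $i$ that it rotates non-trivially. Hence $A$ contributes exactly $K^S$ to $Y_\Gamma$. If $\sigma\notin A$, then the image of some bundle is disjoint from $\Gamma^+$, so $|\sigma\Gamma\setminus\Gamma|\ge h-j$. The probability that any such $\sigma$ contributes is thus at most $w!\,2^{j-h}\le\eps\theta$. It follows that
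\[
\cP[Y_\Gamma=1\mid\Gamma\subseteq Z]\ge(1-\eps)\theta,
\qquad
\cE[1/Y_\Gamma\mid\Gamma\subseteq Z]\le\theta+1/K\le(1+\eps)\theta .
\]
By symmetry, multiplying these two conditional quantities by $w!\,2^{-|\Gamma|}$ gives $\cP[Y_\Gamma=1]$ and $\cP[Y_\Gamma\ge1]$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:reduction}, it is enough to show that $\max_Fu(F)=1/e+o(1)$ for $3\le k\le n/2$.

\paragraph{The upper bound.}
Let $F$ have $m$ edges, and suppose that $u(F)>0$. Then $F$ has no non-trivial automorphism, so no two vertices lie in exactly the same edges. Hence $2^m\ge n$.

Put $\eps=m^{-1/2}$, and define $p$ by $(1-p)(1-\eps)=1/2$. Take independent $R'\sim\cG^{(k)}(n,p)$ and $R''\sim\cG^{(k)}(n,\eps)$, so that $R=R'\cup R''$ has distribution $\cG^{(k)}(n,1/2)$. Given $R$, its edges belong to $R'$ independently with probability $2p\le1-\eps$. Therefore
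\[
\cP[X_F(R)=1,\ X_F(R')\ge1]\le(1-\eps)^m\le e^{-\sqrt m}.
\]
Now fix an outcome of $R'$ with $X_F(R')=0$. The sets $\pi F\setminus R'$, for $\pi\in S_n$, are non-empty, and $X_F(R)$ counts those contained in $R''$. Lemma~\ref{lem:FKS} gives
\[
u(F)\le\frac1{e(1-m^{-1/2})}+e^{-\sqrt m}=\frac1e+o(1).
\]

\paragraph{The lower bound.}
Fix $j\ge1$ and put $\eps=2^{-j}$. Choose the integer $m_*$ so that $\lambda=n!2^{-m_*}\in[2,4)$, and let $t$ be the least positive integer with $\lambda(1-\eps)^t\le1$. Then
\begin{equation}\label{eq:tune}
1-\eps<\lambda(1-\eps)^t\le1 .
\end{equation}
Take $\Gamma\subseteq\mathcal Q=\binom W2\times C$ from Lemma~\ref{lem:gadget}. Since $t$ is bounded in terms of $j$, only finitely many gadgets occur as $n$ varies. In particular, $w$ and $|\mathcal Q|$ are $O(1)$.

Regard $W$ as a subset of $[n]$, and put $V=[n]\setminus W$. As $k\ge3$, we can identify the colours with distinct $(k-2)$-subsets of $V$. We then identify $(\{x,y\},c)\in\mathcal Q$ with the $k$-set $\{x,y\}\cup c$. Let $F_0\subseteq\binom Vk$ be given by Proposition~\ref{prop:overlap} with $m=m_*-|\Gamma|$, and define
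\[
F=F_0\cup\Gamma,\qquad F^*=F_0\cup\mathcal Q .
\]
Let $\Sigma$ be the group of permutations that fix $V$ pointwise. It preserves $F_0$ and $F^*$.

We claim that
\begin{equation}\label{eq:excess}
\sum_{\tau\notin\Sigma}\bigl(2^{|F^*\cap\tau F^*|}-1\bigr)=o(n!).
\end{equation}
Here $\mu=o(1)$ and $2^m=O(n!)$. So Proposition~\ref{prop:overlap} gives $\sum_{\tau\notin\Sigma}2^{|F_0\cap\tau F_0|}\le(1+o(1))n!$, which is \eqref{eq:excess} with $F_0$ in place of $F^*$. Since $|F^*\cap\tau F^*|\le|F_0\cap\tau F_0|+2|\mathcal Q|$, we have
\[
2^{|F^*\cap\tau F^*|}-1\le4^{|\mathcal Q|}\bigl(2^{|F_0\cap\tau F_0|}-1+|F^*\cap\tau F^*|\bigr).
\]
The average of $|F^*\cap\tau F^*|$ over $S_n$ is $|F^*|^2/N=o(1)$, and \eqref{eq:excess} follows.

Let $R\sim\cG^{(k)}(n,1/2)$. For each of the $L=n!/w!$ cosets $B=\tau\Sigma$, let $X_B$ count the $\pi\in B$ with $\pi F\subseteq R$. This variable depends only on $R\cap\tau F^*$, and
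\[
p_1:=\cP[X_B=1]=2^{-m}\cP[Y_\Gamma=1],
\qquad
p_+:=\cP[X_B\ge1]=2^{-m}\cP[Y_\Gamma\ge1].
\]
By Lemma~\ref{lem:gadget} and \eqref{eq:tune}, we have $Lp_1\ge(1-\eps)^2$ and $Lp_+\le1+\eps$. For $B=\tau\Sigma\ne\Sigma$, put
\[
q_B=\cP[X_B\ge1\mid F^*\subseteq R].
\]
Only the edges of $F^*\cap\tau F^*$ matter in this conditioning, so $q_B\le p_+2^{|F^*\cap\tau F^*|}$. It now follows from \eqref{eq:excess} that $\max_Bq_B=o(1)$ and $\sum_Bq_B\le1+\eps+o(1)$.

The events $\{X_B=0\}$ are decreasing, and $X_\Sigma$ is determined by $R\cap F^*$. Using symmetry, then monotonicity, and then Harris's inequality, we obtain
\[
\begin{aligned}
u(F)&=Lp_1\,\cP[X_B=0\text{ for all }B\ne\Sigma\mid X_\Sigma=1]\\
&\ge Lp_1\,\cP[X_B=0\text{ for all }B\ne\Sigma\mid F^*\subseteq R]\\
&\ge Lp_1\prod_{B\ne\Sigma}(1-q_B)
\ \ge\ (1-\eps)^2e^{-1-\eps}-o(1).
\end{aligned}
\]
Since $j$ can be taken arbitrarily large, the theorem follows.
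\end{proof}

\section{Proof of Theorem \ref{thm:graphs}}

In this section $k=2$. Let $R_0\subset R_1\subset\cdots\subset R_N$ be the random graph process on $[n]$, in which the edges arrive in uniformly random order. Put $b_i=\binom Ni2^{-N}$. Since $ib_i=\frac N2\binom{N-1}{i-1}2^{-(N-1)}$, Stirling's formula gives
\begin{equation}\label{eq:binom}
ib_i\le(1+o(1))\frac n{2\sqrt\pi},
\qquad\text{with asymptotic equality if }i=N/2+o(n).
\end{equation}

\begin{lemma}\label{lem:hitting}
Let $F$ have $m\ge1$ edges, and let $T=\min\{i:X_F(R_i)\ge1\}$. Then
\[
u(F)=\frac1m\,\cE\bigl[Tb_T\,\mathbf 1_{\{X_F(R_T)=1\}}\bigr].
\]
\end{lemma}

\begin{proof}
Given $R_i$ with $X_F(R_i)=1$, we have $T=i$ exactly when the last edge added lies in the copy of $F$. This has probability $m/i$. Hence
\[
\cP[X_F(R_i)=1]=\frac im\,\cP[T=i,\ X_F(R_T)=1].
\]
Multiply by $b_i$ and sum over $i$.
\end{proof}

The next lemma shows that $m$ must be large. The bound on down-sets in its proof is a standard form of the edge-isoperimetric inequality for the cube~\cite{Hrp}.

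\begin{lemma}\label{lem:edges}
If $F$ has $m$ edges and $u=u(F)>0$, then $m\ge\frac12\log_2n!-\frac12\sqrt{N/u}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of graphs $R$ for which the identity is the only permutation $\pi$ with $\pi F\subseteq R$. The $n!$ images of $\mathcal C$ partition the event $\{X_F=1\}$, so $|\mathcal C|=u2^N/n!\le2^N/n!$. The family $\mathcal D=\{R\setminus F:R\in\mathcal C\}$ is closed under taking subsets.

Choose a uniformly random member of $\mathcal D$, and expose its possible edges one at a time. Given the past, the next edge is present with some probability $q$. We have $q\le1/2$, because deleting that edge is an injection into $\mathcal D$ that preserves the past. The binary entropy of $q$ is then at least $2q$. By the chain rule, the average size of a member of $\mathcal D$ is at most $\frac12\log_2|\mathcal D|$. Thus, for $R\sim\cG^{(2)}(n,1/2)$,
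\[
\cE\bigl[\,|R|\bigm|X_F(R)=1\bigr]\le m+\frac{N-\log_2n!}2 .
\]
Since $|R|$ has mean $N/2$ and variance $N/4$, the Cauchy--Schwarz inequality shows that the left side is at least $N/2-\frac12\sqrt{N/u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Lemma~\ref{lem:reduction}, it suffices to prove the two bounds for $\max_Fu(F)$.

\paragraph{The upper bound.}
We may assume that $u(F)\ge1/(10\log n)$. Lemma~\ref{lem:edges} then gives $m\ge(1/2-o(1))n\log_2n$. By Lemma~\ref{lem:hitting} and \eqref{eq:binom},
\[
u(F)\le(1+o(1))\frac n{2\sqrt\pi\,m}\le\frac{1+o(1)}{\sqrt\pi\log_2n}.
\]

\paragraph{The lower bound.}
We take a second moment with the number of edges fixed, as in Riordan's work on spanning subgraphs~\cite{Rio}. Put $M=\lfloor N/2\rfloor$. A given set of $r$ edges lies in $R_M$ with probability $P_r=(M)_r/(N)_r\le2^{-r}$. For $r=O(n\log n)$, expanding the logarithm gives
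\begin{equation}\label{eq:Pr}
P_r=(1+o(1))\,2^{-r}e^{-r^2/(2N)}.
\end{equation}
Let $m$ be the largest integer with $\Lambda:=n!P_m\ge\log n$. Then $m=(1+o(1))\log_2n!$ and $\Lambda\le3\log n$. Take $F$ from Proposition~\ref{prop:overlap} with $w=0$, so that $\mu=m^2/N$. We will show that, with probability $1-o(1)$,
\begin{equation}\label{eq:goal}
T=N/2+o(n)\qquad\text{and}\qquad X_F(R_T)=1 .
\end{equation}
Together with Lemma~\ref{lem:hitting} and \eqref{eq:binom}, this gives $u(F)\ge(1-o(1))n/(2\sqrt\pi\,m)$, as required.

For $\tau\ne\id$, write $j_\tau=|F\cap\tau F|$. Let $E_\tau=n!P_{2m-j_\tau}$ be the expected number of $\pi$ with $\pi F\cup\pi\tau F\subseteq R_M$. Since $E_\tau\le\Lambda2^{-|\tau F\setminus F|}$, part (a) of the proposition gives
\begin{equation}\label{eq:near}
\sum_{\tau\text{ near}}E_\tau=o(1).
\end{equation}
For far $\tau$, we use \eqref{eq:Pr} and the inequality $2e^{2m/N}\le ze^{-1/(3\sqrt n)}$, valid for large $n$, to get
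\[
E_\tau\le(1+o(1))\frac{\Lambda^2}{n!}e^{-\mu}\bigl(2e^{2m/N}\bigr)^{j_\tau}
\le(1+o(1))\frac{\Lambda^2}{n!}e^{-\mu}z^{j_\tau}e^{-j_\tau/(3\sqrt n)}.
\]
As $je^{-j/(3\sqrt n)}\le3\sqrt n$ for all $j\ge0$, part (b) yields
\begin{equation}\label{eq:far}
\sum_{\tau\text{ far}}E_\tau\le(1+o(1))\Lambda^2,
\qquad
\sum_{\tau\text{ far}}\frac{j_\tau}mE_\tau=O\Bigl(\frac{\Lambda^2\sqrt n}m\Bigr)=o(1).
\end{equation}

By \eqref{eq:near} and \eqref{eq:far}, the variable $X_F(R_M)$ has variance $o(\Lambda^2)$, while its mean is $\Lambda\to\infty$. So $T\le M$ with probability $1-o(1)$. On the other hand, for $\Delta=\lceil n/\sqrt{\log n}\,\rceil$,
\[
\cP[T\le M-\Delta]\le\cE X_F(R_{M-\Delta})\le\Lambda(1-\Delta/M)^m\le\Lambda e^{-\sqrt{\log n}}=o(1).
\]
This proves the first part of \eqref{eq:goal}.

Finally, if $T\le M$ and $X_F(R_T)\ge2$, then for some $\pi$ and some $\tau\ne\id$ the copies $\pi F$ and $\pi\tau F$ lie in $R_M$ and have the same last edge. Given that both lie in $R_M$, their last edges coincide with probability $j_\tau/(2m-j_\tau)\le j_\tau/m\le1$. By \eqref{eq:near} and \eqref{eq:far}, the expected number of such pairs is $o(1)$. This proves the second part of \eqref{eq:goal}.
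\end{proof}

\section{Sparse Patterns with Small Overlap}

It remains to prove Proposition~\ref{prop:overlap}. Following \cite{SWX}, we choose the pattern at random and sort the permutations by their number of fixed points. The conditioning in Case~1 and the expansion in Case~2 below are adapted from \cite[Section~4]{SWX}.

Put $v=|V|$ and $N_0=\binom vk$. For $\tau\in S_n$, let $f$ be the number of fixed points in $V$, and write $s=v-f$ and $x=f/v$. A set $A$ is \emph{invariant} if $\tau A=A$, that is, if it is a union of cycles of $\tau$. Let $a=a_k$ be the proportion of $k$-subsets of $V$ that are invariant.

\begin{lemma}\label{lem:fixed}
We have $a_2\le x^2+c/\binom v2$, where $c$ is the number of $2$-cycles of $\tau$ inside $V$. For $3\le k\le n/2$,
\[
a_k\le x^3+O\bigl((f+1)s/n^3\bigr).
\]
In particular, $a_k\le x^2+O(s/n^2)$ for all $2\le k\le n/2$.
\end{lemma}

\begin{proof}
There are $\binom f2+c$ invariant pairs and at most $\binom f3+fs/2+s/3$ invariant triples. This proves the bounds for $k=2$ and $k=3$.

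For $k>3$, generate a uniformly random $k$-subset of $V$ as $A\cup B$, where $A$ is a uniformly random $(k-3)$-subset and $B$ is a uniformly random triple in $V\setminus A$. Let $b$ be the probability that both $A$ and $B$ are invariant. Since $B$ is uniform among the triples in $V$, we have $b\le a_3$. If $A$ and $A\cup B$ are invariant, then so is $B$.

Suppose that $A$ is not invariant, and let $\bar A$ be the union of the cycles meeting $A$. For $A\cup B$ to be invariant, $B$ must consist of the non-empty set $\bar A\setminus A$ and an invariant set of a prescribed size at most two. This leaves at most $f^2+n$ choices out of $\binom{v-k+3}3=\Omega(n^3)$. So the conditional probability is at most some $\eta\le1$ with $\eta=O((f+1)/n^2)$. Therefore
\[
a_k\le b+(1-b)\eta\le a_3+(1-a_3)\eta .
\]
The result follows because $1-a_3\le3s/v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
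Let $F$ be a uniformly random $m$-subset of $\binom Vk$, and put $\rho=m/N_0$. Any given $\ell$ sets all belong to $F$ with probability at most $\rho^\ell$. We have $\rho=O(\log n/n)$ and $\mu=N_0\rho^2=O(\log^2n)$, and $\mu=o(1)$ if $k\ge3$.

Let $S_{\rm a}$ and $S_{\rm b}$ be the left sides of (a) and (b). We will prove that
\begin{equation}\label{eq:means}
\cE S_{\rm a}=O(n^{-1/20}),\qquad\cE S_{\rm b}\le(1+o(1))e^\mu .
\end{equation}
Some outcome then satisfies $n^{1/25}S_{\rm a}+e^{-\mu}S_{\rm b}\le1+o(1)$, and hence satisfies both (a) and (b).

\paragraph{Case 1: near permutations.}
Here $s\ge1$ and $x\ge1/2$. By Lemma~\ref{lem:fixed},
\[
1-a\ge(1+x)\frac sv-O\Bigl(\frac s{n^2}\Bigr)\ge\Bigl(\frac32-o(1)\Bigr)\frac sn .
\]
Let $\Omega$ be the family of $D=(1-a)N_0$ non-invariant $k$-subsets of $V$. Put $B=F\cap\Omega$ and $r=|B|$. Then
\[
|\tau F\setminus F|=r-|B\cap\tau B|.
\]

Condition on a value $r\le D/1000$, and draw the elements of $B$ one at a time. A new element $e$ increases $|B\cap\tau B|$ by at most two, and it does so only if $\tau e$ or $\tau^{-1}e$ has already been drawn. This happens with conditional probability at most $2r/(D-r)\le2/999$. Hence
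\[
\cE\bigl[2^{-|\tau F\setminus F|}\bigm|r\bigr]\le2^{-r}(1+6/999)^r\le0.51^r .
\]
Also $\cP[r>D/1000]\le2^D\rho^{D/1000}\le e^{-D}$ for large $n$. Using \eqref{eq:hyp} and $D\ge m(1-a)$, we obtain
\[
\cE\,2^{-|\tau F\setminus F|}\le\cE[0.51^r]+e^{-D}\le2e^{-0.49\,m(1-a)}\le2n^{-1.05s}.
\]
The last step uses $m=(1+o(1))n\log n/\log2$ and $0.49\cdot1.5/\log2>1.06$.

At most $\binom vs(s+w)!\le n^s(s+w)^w$ permutations have a given value of $s$. Thus
\[
\cE S_{\rm a}\le2\sum_{s\ge1}(s+w)^wn^{-s/20}=O(n^{-1/20}).
\]

\paragraph{Case 2: far permutations.}
Put $y=z-1$. Expanding $(1+y)^{|F\cap\tau F|}$ over the subsets of $F\cap\tau F$ gives
\[
\cE\,z^{|F\cap\tau F|}\le\sum_{A\subseteq\binom Vk}y^{|A|}\rho^{|A\cup\tau^{-1}A|}.
\]
Each $A$ splits uniquely into whole orbits of $\tau$ on $k$-sets and maximal runs $\{e,\tau e,\ldots,\tau^{\ell-1}e\}$ with $\tau^{-1}e\notin A$. The summand is a product over these pieces. An orbit of length $\ell$ has weight $(y\rho)^\ell$, and a run of length $\ell$ has weight $y^\ell\rho^{\ell+1}$. So the sum is at most the exponential of the total weight of all possible pieces.

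There are at most $N_0$ possible runs of each length, and their total weight is at most $y\mu+O(N_0\rho^3)=\mu+o(1)$. The orbits of length one have total weight $yma$. Those of length at least three have total weight $O(N_0\rho^3)=o(1)$. If $c_2$ is the number of orbits of length two inside $\binom Vk$, we conclude that
\begin{equation}\label{eq:cluster}
\cE\,z^{|F\cap\tau F|}\le\exp\bigl(\mu+yma+y^2\rho^2c_2+o(1)\bigr).
\end{equation}
By Lemma~\ref{lem:fixed} and $\rho^2c_2\le\mu$, this implies the cruder bound
\begin{equation}\label{eq:crude}
\cE\,z^{|F\cap\tau F|}\le\exp\bigl(ymx^2+O(\log^2n)\bigr).
\end{equation}
We divide the far permutations into three ranges.

\paragraph{The range $f\le n^{1/3}$, with at most $n^{1/3}$ two-cycles.}
Lemma~\ref{lem:fixed} gives $a=O(n^{-4/3})$, so $ma=o(1)$. If $k\ge3$, then $\rho^2c_2\le\mu=o(1)$. If $k=2$, then every pair in an orbit of length two is invariant under $\tau^2$, which has at most $3n^{1/3}$ fixed points in $V$. Hence $c_2=O(n)$, and again $\rho^2c_2=o(1)$. By \eqref{eq:cluster}, this range contributes at most $(1+o(1))e^\mu$ to $\cE S_{\rm b}$.

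\paragraph{The range $f\le n^{1/3}$, with more than $n^{1/3}$ two-cycles.}
A uniformly random permutation has at least $\ell$ two-cycles with probability at most $1/(2^\ell\ell!)$. Since $ymx^2=o(1)$ here, \eqref{eq:crude} bounds the contribution by $\exp(O(\log^2n))/\lceil n^{1/3}\rceil!=o(1)$.

\paragraph{The range $n^{1/3}<f<v/2$.}
The proportion of permutations with a given $f$ is at most $1/f!$. Moreover,
\[
ymx^2=(1+o(1))\,xf\log_2n\le0.9f\log f .
\]
Indeed, $x\log_2n=o(1)$ if $f\le n^{0.9}$, and otherwise $x\log_2n\le\log f/(1.8\log2)\le0.81\log f$. By \eqref{eq:crude}, the contribution is at most
\[
\sum_{f>n^{1/3}}\frac{\exp\bigl(0.9f\log f+O(\log^2n)\bigr)}{f!}\le\sum_{f>n^{1/3}}e^{-f}=o(1).
\]

The three ranges together give the second estimate in \eqref{eq:means}, and the proposition follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines $f_k(n)$ asymptotically for $3\le k\le n-3$, and Theorem~\ref{thm:graphs} shows that its conclusion fails at $k=2$ and $k=n-2$. The two regimes are separated by the quantity $m^2/N$ with $m\approx\log_2n!$, which tends to zero in the first and has order $\log^2n$ in the second.

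For graphs we have not determined the leading constant. The factor of two is lost only in Lemma~\ref{lem:edges}. By Lemma~\ref{lem:hitting}, our lower bound is asymptotically optimal among hosts with at least $(1-o(1))\log_2n!$ non-edges. To close the gap, it would suffice to show that $u(F)=o(1/\log n)$ whenever $F$ has at most $(1-\delta)\log_2n!$ edges, for each fixed $\delta>0$. We conjecture that this holds, and hence that
\[
f_2(n)=\frac{1+o(1)}{2\sqrt\pi\,\log_2n}.
\]

\begin{thebibliography}{99}

\bibitem{BC}
D.~Brada\v{c} and M.~Christoph.
Unique subgraphs are rare.
arXiv:2410.16233, 2024.

\bibitem{Bro}
A.~E. Brouwer.
On the number of unique subgraphs of a graph.
\emph{J. Combin. Theory Ser. B}, 18:184--185, 1975.

\bibitem{EE}
R.~C. Entringer and P.~Erd\H{o}s.
On the number of unique subgraphs of a graph.
\emph{J. Combin. Theory Ser. B}, 13:112--115, 1972.

\bibitem{Erd}
P.~Erd\H{o}s.
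Problems and results in graph theory and combinatorial analysis.
In \emph{Proceedings of the Fifth British Combinatorial Conference}, pages 169--192, 1976.

\bibitem{FKS}
J.~Fox, M.~Kwan, and L.~Sauermann.
Combinatorial anti-concentration inequalities, with applications.
\emph{Math. Proc. Cambridge Philos. Soc.}, 171:227--248, 2021.

\bibitem{HS}
F.~Harary and A.~J. Schwenk.
On the number of unique subgraphs.
\emph{J. Combin. Theory Ser. B}, 15:156--160, 1973.

\bibitem{Hrp}
L.~H. Harper.
Optimal assignments of numbers to vertices.
\emph{J. Soc. Indust. Appl. Math.}, 12:131--135, 1964.

\bibitem{Har}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Rio}
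O.~Riordan.
Spanning subgraphs of random graphs.
\emph{Combin. Probab. Comput.}, 9:125--148, 2000.

\bibitem{SWX}
X.~Shu, Z.~Wu, and Y.~Xue.
Abundance of unique subhypergraphs.
arXiv:2606.02546, 2026.

\end{thebibliography}

\end{document}
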